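\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Lacunary equations via Runge's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Runge's method bounds the integer solutions of $F(x,y)=0$ in terms of the height and the degree of $F$. In this paper, we prove that the degree in $x$ can be replaced by the number of terms, so that one effective bound serves for all exponents of $x$. We obtain the same uniformity in the decomposition theorem of Weil, Sprind\v{z}uk and Bombieri, and in Sprind\v{z}uk's form of Hilbert's irreducibility theorem. It follows, for example, that no sum of between two and $k$ distinct powers of a prime $p>p_0(k)$ is a square. We also remove the dependence on the lengths of the repunits from a bound of Bennett and Levin for pairs of Nagell-Ljunggren equations.
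\end{abstract}

\maketitle

\section{Introduction}

The {\it lacunary equation}
$$
F(x,y)=0, \qquad F(X,Y)=\sum_{i=1}^k a_iX^{n_i}Y^{j_i},
$$
in which the number of terms is bounded but the exponents $n_i$ are not, includes several well-known exponential problems. The choice $F=(X-1)Y^q-X^n+1$ gives the Nagell-Ljunggren equation
\begin{equation}\label{NL}
\frac{x^n-1}{x-1}=y^q, \qquad n>2,
\end{equation}
surveyed in \cite{BuMi}. The choice $F=Y^q-f(X)$ leads to perfect powers with few nonzero digits in base $x$. For an individual polynomial $F$, the methods of Runge \cite{Ru} (see also \cite{Le}, \cite{Wa}) and Sprind\v{z}uk \cite{Sp} give the following.

\begin{proposition}\label{old}
Let $F\in\Z[X,Y]$ be irreducible over $\Q(X)$, with coefficients at most $H$ in absolute value. There is an effective $C$, depending on $\deg_XF$ and $\deg_YF$, such that for integers $|x|>(2H)^C$,
\begin{itemize}
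\item if $F$ is reducible over $\Q((1/X))$, then $F(x,Y)$ has no rational root;
\item if $F(0,Y)$ has a simple rational root and $x$ is a prime power, then $F(x,Y)$ is irreducible over $\Q$.
\end{itemize}
\end{proposition}

When the exponents are unknown, the dependence on $\deg_XF$ is the main limitation of these methods. For instance, Bennett and Levin \cite{BL} showed that if $q$ is prime, $3\le r<s$ and
\begin{equation}\label{pair}
y^q=\frac{x^r-1}{x-1}, \qquad z^q=\frac{x^s-1}{x-1},
\end{equation}
then $|x|<4\max\{1,s/(qr)\}\,q^{r-1+(s-r)/(q-1)}$. This yields a contradiction when $x$ is itself a high power, and is a main step in their proof that the exponent $n$ in \eqref{NL} has at most three prime factors.

We prove that the dependence on $\deg_XF$ can be removed altogether.

\begin{theorem}\label{runge}
Let $F\in\Z[X,Y]$ have at most $k$ terms, degree $d$ in $Y$, and coefficients at most $H$ in absolute value. Suppose that $F$ is irreducible over $\Q(X)$ and reducible over $\Q((1/X))$. If $F(x,y)=0$ with $x\in\Z$ and $y\in\Q$, then
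$$
|x|\le (2H)^{C},
$$
where $C$ is effectively computable and depends only on $k$ and $d$.
\end{theorem}

\begin{theorem}\label{hit}
Let $F\in\Z[X,Y]$ be irreducible over $\Q(X)$, with $k$, $d$ and $H$ as above, and suppose that $F(0,Y)$ has a simple rational root. For $\varepsilon>0$ there is an effectively computable $C=C(k,d,\varepsilon)$ with the following property. If $x$ is an integer with $|x|>(2H)^C$, and $g_1,\dots,g_u$ are the irreducible factors of $F(x,Y)$ over $\Q$, then $x$ has pairwise coprime positive divisors $x_1,\dots,x_u$ with
$$
\left|\frac{\log x_i}{\log|x|}-\frac{\deg g_i}{d}\right|\le\varepsilon .
$$
In particular (taking $\varepsilon<1/d$), $F(x,Y)$ is irreducible if $x$ is a prime power.
\end{theorem}

For $F$ monic in $Y$, the hypothesis of Theorem \ref{runge} is Runge's condition in its general form. Runge's method also applies to integers $y$ when $Y$ has a pole above a finite value of $X$, but no uniform bound holds in that case: the equation $(x-2)y=x^n-1$ has an integer solution with $x=2^n+1$.

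We record two consequences.

\begin{corollary}\label{digits}
Let $q$ be prime, and let $f\in\Z[X]$ have at most $k$ terms and coefficients at most $H$ in absolute value. Suppose that $f(x)$ is a $q$th power for an integer $x$ with $|x|>(2H)^{C}$, where $C=C(k,q)$ is effectively computable. Suppose also that either
\begin{itemize}
\item $f$ is monic and $q\mid\deg f$, or
\item $f(0)=1$ and $x$ is a prime power.
\end{itemize}
Then $f$ is the $q$th power of a polynomial. In particular, if $p>2^C$ is prime, no sum of between two and $k$ distinct powers of $p$ is a $q$th power.
\end{corollary}

Luca \cite{Lu} determined the squares $p^a\pm p^b+1$ for all odd primes $p$. For four digits and certain fixed bases, finiteness is known through the Subspace Theorem (see \cite{BBM}, \cite{CZ}). We know of no earlier unconditional result that is uniform in the base and allows an arbitrary number of digits.

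\begin{corollary}\label{rep}
Let $q$ be prime. In every integer solution of \eqref{pair}, $|x|$ is effectively bounded in terms of $q$ alone. If $q$ is odd and $\varepsilon>0$, then every integer solution of \eqref{NL} with $|x|>C(q,\varepsilon)$ satisfies
$$
|x|^{1/q-\varepsilon}\le\gcd(x,y-1)\le|x|^{1/q+\varepsilon}.
$$
\end{corollary}

We do not settle equation \eqref{NL} itself, which for prime $q$ fails Runge's condition unless $q\mid n-1$. Our constants are computable but very large, and we have not evaluated them.

\vskip1.5ex
All of these results come from two decomposition theorems. To state them, let $K$ be a number field containing the algebraic numbers under discussion. For a place $v$ of $K$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, and write
$$
\int\phi(v)\,dv=\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\,\phi(v).
$$
The height of a number $\tau$ is $h(\tau)=\int\log^+|\tau|_v\,dv$. The height of a nonzero polynomial or vector $Q$ is $h(Q)=\int\log|Q|_v\,dv$, where $|Q|_v$ is the largest absolute value of a coefficient. If $h(\tau)>0$, then
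$$
\mu(S)=\frac1{h(\tau)}\int_S\log^+|1/\tau|_v\,dv
$$
is a probability measure on the places of $K$. It is compatible with extensions of $K$, so we enlarge $K$ freely. For a series $\psi$, the notation $\psi(\tau)_v=\eta$ means that $\psi$ converges absolutely at $\tau$ in $K_v$, with sum $\eta$.

\begin{theorem}\label{dec}
Given $k$, $d$ and $\varepsilon>0$, there is an effectively computable $C$ with the following property. Let $F\in K[t,Y]$ have at most $k$ terms and be separable of degree $d$ in $Y$. Let $\psi\in K((t))$ be a root of $F$, let $F_0\in\Qb[t,Y]$ be its irreducible polynomial, and put $d_0=\deg_YF_0$. If $h(\tau)\ge C(1+h(F))$, then $F_0(\tau,Y)$ has $d_0$ distinct roots, and each root $\eta$ satisfies
$$
\left|\mu\{v:\psi(\tau)_v=\eta\}-\frac1{d_0}\right|\le\varepsilon .
$$
\end{theorem}

With $C$ depending on $\deg_tF$, this is the form of Weil's decomposition theorem due to Sprind\v{z}uk \cite{Sp}, Bombieri \cite{Bo} and D\`ebes \cite{De}. Height bounds that are uniform in unknown exponents have been obtained, for a different problem, by Amoroso, Masser and Zannier \cite{AMZ}.

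Theorem \ref{dec} is deduced from a statement in several variables. Divide $T=(T_1,\dots,T_r)$ into consecutive nonempty blocks $\T_1,\dots,\T_s$. For $m\in\Q_{>0}^r$, let $M_j$ be the largest entry of $m$ in block $j$. Given positive integers $L$, $B$ and $\Lambda$, we call $m$ {\it $(L,B,\Lambda)$-separated} if
\begin{itemize}
\item[(S1)] $Lm_l\ge M_j$ for each $l$ in block $j$;
\item[(S2)] $B\,|c\cdot m|\ge M_j$ whenever $c\in\Z^r$ has $\max|c_l|\le\Lambda$ and has its last nonzero entry in block $j$;
\item[(S3)] $M_j\ge B\Lambda M_{j-1}$ for $2\le j\le s$.
\end{itemize}
Rational powers of $\tau$ are always formed from one fixed root of $\tau$.

\begin{theorem}\label{torus}
Given $r$, $L$ and $\varepsilon>0$, there is an effectively computable $\Lambda$ with the following property. Let $\F\in\Qb[T,Y]$ have total degree at most $L$. Let $\Psi\in\Qb[[T]]$ be a root of $\F$ with $\partial_Y\F(0,\Psi(0))\ne0$, and let $d'$ be its degree over $\Qb(T)$. Suppose that $m$ is $(L,B,\Lambda)$-separated and that
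$$
M_1h(\tau)\ge B\Lambda\,(1+h(\F)).
$$
Put $P=(\tau^{m_1},\dots,\tau^{m_r})$. Then there are $d'$ distinct algebraic numbers $\eta$ with
$$
\mu\{v:\Psi(P)_v=\eta\}\ge\frac1{d'}-\varepsilon .
$$
\end{theorem}

In the classical proofs by auxiliary functions, each differentiation along the curve costs a power of $\tau$ with exponent about $\deg_tF$. To avoid this, we first sort the exponents by order of magnitude, an idea used for polynomial identities by Zannier \cite{Za} and by Fuchs, Mantova and Zannier \cite{FMZ}. The main new step is Lemma \ref{sep}. It expresses $\Psi(P)_v$ through the values of algebraic series that each involve only one block of variables. A differentiation in a block then costs only the height of that block, and Faltings' product theorem supplies the zero estimate. The exponents of our auxiliary function lie in a slab that is thin in the direction measuring the height; a set of this shape also appears in recent work of Pasten \cite{Pa}.

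\section{Preliminaries}

We use the standard height estimates for resultants, roots and factors of polynomials, and Siegel's lemma over number fields; all are in \cite{BG}. Every implied constant is effectively computable. We begin with the usual gap principle.

\begin{lemma}\label{gap}
Suppose that $\sum_{i=1}^Jc_i\tau^{e_i}=0$, where $\tau$ and the $c_i$ are nonzero algebraic numbers and $e_1<\dots<e_J$ are rational. Then $(e_2-e_1)h(\tau)\le h(c)+\log J$.
\end{lemma}

\begin{proof}
At every place, $(e_2-e_1)\log^+|1/\tau|_v\le\log(|c|_v/|c_1|_v)$, with $\log J$ added on the right if $v$ is archimedean. Now integrate.
\end{proof}

For a power series $f=\sum f_\gamma T^\gamma$ and $R>0$, let $\|f\|_{v,R}$ be the sum of the numbers $|f_\gamma|_vR^{|\gamma|}$ if $v$ is archimedean, and their supremum otherwise. This norm is submultiplicative, and remains so if each block of variables is given its own radius.

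Let $\Xi\ge1$. A {\it gauge of size $\Xi$} is a family of numbers $\rho_v\ge1$, almost all equal to $1$, such that $\rho_v\ge2$ for archimedean $v$ and $\int\log\rho_v\,dv=O(\Xi)$. It {\it controls} $f$ if $\|f\|_{v,1/\rho_v}\le\rho_v$ for all $v$. Any larger gauge then controls $f$ too. If $O(1)$ series are controlled by gauges of size $\Xi$, then so is any linear combination of them whose coefficients have height $O(\Xi)$. We need a simple case of Eisenstein's theorem.

\begin{lemma}\label{eis}
Let $\Phi(T,Y)$ have degree $O(1)$ and height $O(\Xi)$. Let $f$ be a power series with $\Phi(T,f)=0$ and $\partial_Y\Phi(0,f(0))\ne0$. Then $f$ is controlled by a gauge of size $\Xi$.
\end{lemma}

\begin{proof}
We have $h(f(0))=O(\Xi)$. Put
$$
\Theta(T,Y)=Y-\Phi(T,f(0)+Y)/\partial_Y\Phi(0,f(0)), \qquad b_v=\max\{1,|\Theta|_v\}.
$$
Then $\int\log b_v\,dv=O(\Xi)$, and each monomial $T^\gamma Y^i$ of $\Theta$ has $2|\gamma|+i\ge2$. Let $J\ge2$ bound the number of these monomials. Put $\lambda=Jb_v$ if $v$ is archimedean and $\lambda=b_v$ otherwise.

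In the norm of radius $\lambda^{-2}$, the map $g\mapsto\Theta(T,g)$ preserves the ball $\|g\|\le1/\lambda$. Its iterates, starting from $0$, converge coefficientwise to $f-f(0)$. We may therefore take $\rho_v=\lambda^2\max\{1,|f(0)|_v\}$.
\end{proof}

Our zero estimate is Faltings' product theorem \cite[\S3]{Fa}, in the effective form given by Evertse \cite[Theorems 1 and 2 and their Corollary]{Ev}. For a multi-index $\sigma$, let $|\sigma_j|$ denote the sum of its entries in block $j$.

\begin{proposition}\label{prod}
Given $r$ and $0<\theta\le1$, there is an effectively computable $c_0$ with the following property. Let $D_1,\dots,D_s$ be positive integers with $D_j\ge c_0D_{j+1}$, and let $G\in\Qb[T]$ be nonzero, of degree at most $D_j$ in $\T_j$. Suppose that $P\in\Qb^r$ and that $\partial^\sigma G(P)=0$ whenever $\sum_j|\sigma_j|/D_j\le\theta$. Then, for some $j$, there is a nonzero $Q\in\Qb[\T_j]$ with
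$$
Q(P)=0,\qquad\deg Q\le c_0,\qquad D_j\,h(Q)\le c_0\,(h(G)+D_1).
$$
\end{proposition}

In \cite{Ev}, the conclusion is that $P$ lies in a product of projective varieties, one of which is proper and has degree and height bounded in this way. One obtains $Q$ by specializing the Chow form of that variety. The height of the Chow form differs from that of the variety by at most a constant times the degree \cite[\S4.3]{BGS}. The case $s=1$ follows from the case $s=2$ by adjoining a first block of one unused variable, and giving it a value of very large height.

Finally, we show that every vector of exponents can be built from a separated one.

\begin{lemma}\label{scales}
Given $k$ and a computable function $\Lambda:\mathbb N\to\mathbb N$, there is an effectively computable $L_0$ with the following property. For every $n\in\Q_{>0}^k$ there are integers $L,B\le L_0$ and $r\le k$, a division into blocks, and a $k\times r$ matrix $A$ of rank $r$ with entries in $\{0,\dots,L\}$, such that $n=Am$ with $m$ an $(L,B,\Lambda(L))$-separated vector.
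\end{lemma}

\begin{proof}
For given $L_0$ there are finitely many choices of $L$, $B$, $r$, $A$ and the blocks. The assertion about $n$ is thus a first-order formula in the theory of ordered $\Q$-vector spaces, and Fourier-Motzkin elimination decides whether it holds for all $n$. It therefore suffices to show that some $L_0$ works, since it can then be found by trial.

If none works, choose a counterexample for each $L_0$. In an ultrapower of $\Q$ we obtain a positive vector $n$ for which all of these formulas fail. Let $V$ be the $\Q$-span of its entries. As an ordered vector space of finite dimension, $V$ has a chain of convex subspaces
$$
0=V_0\subset V_1\subset\dots\subset V_s=V
$$
whose successive quotients are nonzero and embed in $\mathbb R$ as ordered groups.

We claim that any finite set $\mathcal N$ of nonnegative elements of $V$ lies in the rational cone spanned by a basis of positive elements adapted to this chain. Let $\iota:V/V_{s-1}\to\mathbb R$ be the embedding. Choose a basis of rational linear forms on $V/V_{s-1}$, all close to $\iota$, whose cone contains $\iota$ in its interior. The dual basis consists of positive elements, and every nonzero image of an element of $\mathcal N$ has positive coordinates in it. Lift this basis to elements $m_l\in V$.

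Each element of $\mathcal N\setminus V_{s-1}$ is now a positive combination of the $m_l$ plus a remainder in $V_{s-1}$. If we subtract a sufficiently large element of $V_{s-1}$ from every $m_l$, all these remainders become nonnegative. The claim follows by induction on $s$, applied to the remainders together with $\mathcal N\cap V_{s-1}$.

Apply the claim to the entries of $n$, and divide the basis $m$ by a common denominator. Then $n=Am$ with $A$ nonnegative, integral and of rank $r=\dim V$. Let block $j$ consist of the basis elements in $V_j\setminus V_{j-1}$. Any two elements of $V_j\setminus V_{j-1}$ have finite ratio. We may hence choose $L$ to bound the entries of $A$ and satisfy (S1), and then $B$ to satisfy the finitely many conditions (S2). Condition (S3) holds because $M_{j-1}/M_j$ is infinitesimal. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{torus}}

Fix $0<\delta<1/2$ with $(1+\delta)/(1-\delta)^2\le1+\varepsilon/2$. In this section, implied constants depend only on $r$, $L$ and $\delta$, and never on $B$ or $\Lambda$. We take $\Lambda$ large in terms of them. Normalize $\F$ so that one coefficient is $1$, and put
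$$
H_0=1+h(\F),\qquad H_j=M_jh(\tau),\qquad\omega=\frac1{B\Lambda}.
$$
Then $1\le H_{j-1}\le\omega H_j$ for $1\le j\le s$, and the coordinates of $P$ in block $j$ have height at most $H_j$. We have the following nonvanishing property.
\begin{itemize}
\item[$(*)$] A nonzero polynomial in $\T_j,\dots,\T_s$ of degree $O(1)$ and height $O(\omega H_j)$ does not vanish at $P$.
\end{itemize}
Indeed, by (S2), its monomials become powers of $\tau$ whose exponents differ by at least $M_j/B$. If it vanished, Lemma \ref{gap} would give $H_j/B=O(\omega H_j)$, which is false for large $\Lambda$.

Given gauges $\rho_1,\dots,\rho_s$, with $\rho_j$ of size $H_{j-1}$, call a place $v$ {\it good} if $|\tau|_v<1$ and
\begin{equation}\label{good}
\rho_{j,v}^2\le|\tau|_v^{-\delta M_j/L}\qquad(1\le j\le s).
\end{equation}
The other places have total measure at most
\begin{equation}\label{bad}
\sum_j\frac{2L}{\delta H_j}\int\log\rho_{j,v}\,dv=O(\omega).
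\end{equation}
At a good place, any series in $\T_j,\dots,\T_s$ that is controlled by $\rho_j$ converges absolutely at $P$.

We first separate the variables.

\begin{lemma}\label{sep}
For $1\le j\le s$ there are a series $w_j\in\Qb[[\T_j]]$, a gauge $\rho_j$ of size $H_{j-1}$ controlling it, and an irreducible $\Phi_j\in\Qb[\T_j,W]$ with $\Phi_j(\T_j,w_j)=0$, and there is a polynomial $R\in\Qb[W_1,\dots,W_s]$, with the following properties. Here $d_j=\deg_W\Phi_j$ and $N=d_1\cdots d_s$.
\begin{itemize}
\item[(a)] $\Phi_j$ has degree $O(1)$ and height $O(H_{j-1})$, and $\Phi_j(P,W)$ has $d_j$ distinct roots.
\item[(b)] On the $N$ tuples of such roots, $R$ takes exactly $d'$ values, each $N/d'$ times.
\item[(c)] At every good place, $\Psi(P)_v=R(w_1(P)_v,\dots,w_s(P)_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an element of an extension of $\Qb(T)$ {\it tame} if it is a root of a nonzero polynomial in $\Qb[T,Y]$ of degree $O(1)$ and height $O(H_0)$. Its irreducible polynomial then satisfies bounds of the same kind. Tameness is preserved by conjugation and, through resultants, by $O(1)$ field operations. If $a$ and $b$ are tame and $a\in\Qb(T)(b)$, then interpolation at the conjugates of $b$ expresses $a$ as a polynomial in $b$ with tame coefficients in $\Qb(T)$. By $(*)$ with $j=1$, a nonzero tame rational function is regular and nonzero at $P$.

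Put $k_j=\Qb(\T_1,\dots,\T_j)$. We work in the field $\mathbb K_s$, where $\mathbb K_0=\Qb$ and $\mathbb K_j$ is the fraction field of $\mathbb K_{j-1}[[\T_j]]$. For $0\le j\le s$, obtain $\Psi_j$ and $\F_j$ from $\Psi$ and $\F$ by setting $\T_{j+1},\dots,\T_s$ equal to zero. Then $\Psi_j$ is a simple root of $\F_j$. Let $g_j\in k_j[Y]$ be its monic minimal polynomial. The resultant of $g_j$ and $\partial_Y\F_j$ is tame and nonzero. Hence the roots of $g_j(P,Y)$ are distinct, and are simple roots of $\F_j(P,Y)$.

{\it The construction over $\Qb(T)$.} Fix $j\ge1$, and write $z=\Psi_{j-1}$, $g=g_{j-1}$ and $e=\deg g$. By the implicit function theorem, $\Psi_j\in k_{j-1}(z)[[\T_j]]$. Taking traces from $k_{j-1}(z)$ to $k_{j-1}$ coefficientwise, put
$$
u_l=\Tr(z^l\Psi_j)\in k_{j-1}[[\T_j]]\qquad(0\le l<e).
$$
Thus $u_l=\sum_iz_i^lZ_i$, where $z_1,\dots,z_e$ are the conjugates of $z$, and $Z_i$ is the series in $\T_j$ that is a root of $\F_j$ and has constant term $z_i$. In particular, $u_l$ is tame. Writing $g(Y)/(Y-z)=\sum_lb_l(z)Y^l$, we find that
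\begin{equation}\label{euler}
g'(z)\,\Psi_j=\sum_lb_l(z)\,u_l .
\end{equation}

Choose an integer $c=O(1)$ such that $\widetilde w_j=\sum_lc^lu_l$ generates $k_j(u_0,\dots,u_{e-1})$ over $k_j$. By \eqref{euler},
\begin{equation}\label{step}
\Psi_j=R_j(\Psi_{j-1},\widetilde w_j),
\end{equation}
where $R_j$ is a polynomial with tame coefficients in $k_j$. Since $\Psi_0$ is a constant, composing these relations gives $\Psi=\widetilde R(\widetilde w_1,\dots,\widetilde w_s)$, where the coefficients of $\widetilde R$ are regular at $P$.

Let $\widetilde\Phi_j\in\Qb[\T_1,\dots,\T_j,W]$ be the irreducible polynomial of $\widetilde w_j$, with one coefficient equal to $1$, and let $d_j$ be its degree in $W$. The group $\Gal(\overline{k}_{j-1}/k_{j-1})$ acts on the coefficients of series in $\T_j$ and fixes $\widetilde w_j$. It therefore fixes the minimal polynomial of $\widetilde w_j$ over $\overline k_{j-1}(\T_j)$. It follows that $\widetilde\Phi_j$ remains irreducible in $\overline k_{j-1}[\T_j,W]$. By induction on $j$, the field $k_s(\widetilde w_1,\dots,\widetilde w_s)$ has degree $N$ over $k_s$. Hence
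\begin{equation}\label{char}
\prod\bigl(Y-\widetilde R(w_1',\dots,w_s')\bigr)=g_s(Y)^{N/d'},
\end{equation}
where each $w_j'$ runs over the roots of $\widetilde\Phi_j$.

{\it Specialization.} Let $R$ be the value of $\widetilde R$ at $P$. Obtain $\Phi_j$ from $\widetilde\Phi_j$ by substituting the coordinates of $P$ for $\T_1,\dots,\T_{j-1}$ only. By Noether's theorem \cite[Chapter V, Theorem 2A]{Sch}, a polynomial of degree at most $n$ is absolutely irreducible of degree $n$ precisely when one of finitely many universal integral forms in its coefficients is nonzero. For $\widetilde\Phi_j$, viewed as a polynomial in $\T_j$ and $W$, one such form is a nonzero tame element of $k_{j-1}$. Thus $\Phi_j$ is irreducible. The leading coefficient and discriminant of $\widetilde\Phi_j$ in $W$ are also tame and nonzero. This proves (a). Specializing \eqref{char} at $P$ proves (b).

Fix $j$ again. Let $\mathcal O\subset k_{j-1}$ be the local ring at $P$, and put $\mathcal A=\mathcal O[z]\cong\mathcal O[Y]/(g)$. The resultant considered above shows that $\partial_Y\F_{j-1}(z)$ is a unit of $\mathcal A$. Hence $\Psi_j\in\mathcal A[[\T_j]]$ and $\widetilde w_j\in\mathcal O[[\T_j]]$. Define $w_j$ by evaluating the coefficients of $\widetilde w_j$ at $P$. Then $\Phi_j(\T_j,w_j)=0$.

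Each root $\zeta_i$ of $g(P,Y)$ gives a homomorphism $\mathcal A\to\Qb$ that extends evaluation at $P$ and sends $z$ to $\zeta_i$. Let $f_i\in\Qb[[\T_j]]$ be the image of $\Psi_j$. It is the unique series with constant term $\zeta_i$ that is a root of $\F_j$ with its first $j-1$ blocks specialized at $P$. That polynomial has height $O(H_{j-1})$, as does $\zeta_i$. Since traces commute with specialization,
$$
w_j=\sum_{i=1}^e\Bigl(\sum_{l=0}^{e-1}c^l\zeta_i^l\Bigr)f_i .
$$
By Lemma \ref{eis}, some gauge $\rho_j$ of size $H_{j-1}$ controls $w_j$ and all the $f_i$. We choose $\rho_1$ to control $\Psi$ as well.

Finally, let $v$ be good. Clearing denominators in $g(\Psi_{j-1})=0$ shows that $\Psi_{j-1}(P)_v=\zeta_i$ for some $i$. If we evaluate only the first $j-1$ blocks of $\Psi_j$ at $P$ in $K_v$, we obtain a series with the property that characterizes $f_i$. Thus $\Psi_j(P)_v=f_i(P)_v$. Now clear denominators in \eqref{step}, apply the homomorphism $z\mapsto\zeta_i$, and evaluate at $P$. This gives
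$$
\Psi_j(P)_v=R_j\bigl(\Psi_{j-1}(P)_v,\,w_j(P)_v\bigr),
$$
with the coefficients of $R_j$ evaluated at $P$. Property (c) follows.
\end{proof}

We next show that no tuple of values of the $w_j$ occurs too often.

\begin{lemma}\label{upper}
Let $\xi_j$ be a root of $\Phi_j(P,W)$ for each $j$, and let $S$ be the set of good places at which $w_j(P)_v=\xi_j$ for all $j$. Then
$$
\mu(S)\le\frac{1+\delta}{(1-\delta)^2N}.
$$
\end{lemma}

\begin{proof}
Put $E=(1-\delta)N$, and choose $1\le\kappa=O(1)$ with
$$
(1-\delta)(1+N/\kappa)^{r-1}<1-\delta/2 .
$$
Let $D$ be a parameter that tends to infinity while all other data, including $K$, remain fixed.

{\it The auxiliary function.} Consider the Laurent polynomial
$$
U(T,W)=\sum_{\alpha,i}c_{\alpha,i}\,T^\alpha W_1^{i_1}\cdots W_s^{i_s},
$$
where $0\le i_j<d_j$, and $\alpha\in\Z^r$ satisfies
$$
0\le m\cdot\alpha<D,\qquad0\le m_l\alpha_l<\kappa D\quad(2\le l\le r).
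$$
By (S1), we have $\alpha_l=O(D/M_j)$ for $l$ in block $j$. We require the coefficient of $T^\beta$ in $U(T,w_1,\dots,w_s)$ to vanish whenever $m\cdot\beta<ED$.

Such a condition is vacuous unless $m\cdot\beta\ge0$ and $0\le m_l\beta_l<(\kappa+N)D$ for $l\ge2$. The numbers of unknowns and of these conditions are asymptotic to
$$
\frac{N\kappa^{r-1}D^r}{m_1\cdots m_r}\qquad\text{and}\qquad\frac{E(\kappa+N)^{r-1}D^r}{m_1\cdots m_r},
$$
so for large $D$ the second is less than $1-\delta/2$ times the first. The entries of the linear system are coefficients of $T^\gamma$ in $w_1^{i_1}\cdots w_s^{i_s}$, with $m\cdot\gamma<ND$. At $v$ they are bounded by $\prod_j\rho_{j,v}^{d_j+LND/M_j}$. Since $H_{j-1}/M_j\le\omega h(\tau)$, Siegel's lemma gives, for large $D$, a nonzero solution over $K$ with
\begin{equation}\label{siegel}
h(c)=O(\omega Dh(\tau)).
\end{equation}

{\it The zero estimate.} Substitute $T_l=P_l(1+Z_l)$. Let $\widehat w_j$ be the power series in block $j$ of $Z$ with
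$$
\Phi_j(P(1+Z),\widehat w_j)=0,\qquad\widehat w_j(0)=\xi_j .
$$
By Lemma \ref{eis}, it is controlled by a gauge $\widehat\rho_j$ of size $H_j$. Write
$$
U(P(1+Z),\widehat w_1,\dots,\widehat w_s)=\sum_\sigma a_\sigma Z^\sigma .
$$

The $\Phi_j$ are irreducible over $\Qb$ and involve disjoint sets of variables. Hence $\Qb(T)[W_1,\dots,W_s]/(\Phi_1,\dots,\Phi_s)$ is a field, and the norm of $U$ from this field to $\Qb(T)$ is nonzero. Multiply the norm by a power of $T_1$, and by bounded powers of the leading coefficients of the $\Phi_j$, to obtain a nonzero polynomial $G$. Its degree in $\T_j$ is at most $D_j=\lceil c_1D/M_j\rceil$, with $1\le c_1=O(1)$. For large $D$, \eqref{siegel} and the inequality $1/M_1\le\omega h(\tau)$ give
\begin{equation}\label{hG}
h(G)+D_1=O(\omega Dh(\tau)).
\end{equation}
By Lemma \ref{sep}(a), all roots of the $\Phi_j$ are power series in $Z$. Therefore $\sum a_\sigma Z^\sigma$ divides $G(P(1+Z))$ in $\Qb[[Z]]$.

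Let $0<\theta\le1$, to be chosen below in terms of $r$, $L$ and $\delta$. We claim that, if $\Lambda$ is large, then
\begin{equation}\label{sigma}
a_\sigma\ne0\quad\text{for some $\sigma$ with}\quad\sum_j|\sigma_j|/D_j\le\theta .
\end{equation}
Otherwise $G$ satisfies the hypotheses of Proposition \ref{prod}, the condition on the $D_j$ following from (S3). By \eqref{hG}, we obtain a nonzero $Q\in\Qb[\T_j]$ of degree $O(1)$ and height $O(\omega H_j)$ that vanishes at $P$. This contradicts $(*)$.

{\it The product formula.} Fix $\sigma$ as in \eqref{sigma}. Let $J_v$ denote $1$ for nonarchimedean $v$, and a quantity $\exp(O(D_1))\ge1$ for archimedean $v$. We have $|P^\alpha|_v=|\tau|_v^{m\cdot\alpha}\le\max\{1,|\tau|_v\}^D$. Using the norm with radius $1/\widehat\rho_{j,v}$ in block $j$, we find at every place that
\begin{equation}\label{all}
|a_\sigma|_v\le J_v\,|c|_v\max\{1,|\tau|_v\}^D\prod_j\widehat\rho_{j,v}^{\;d_j+\theta D_j}.
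\end{equation}

Now let $v\in S$. Use the norm in $Z$ of radius $1/2$ if $v$ is archimedean, and of radius $1$ otherwise. For $l$ in block $j$, (S1) and \eqref{good} give
$$
\|P_l(1+Z_l)\|\le\rho_{j,v}|\tau|_v^{m_l}\le\rho_{j,v}^{-1}|\tau|_v^{(1-\delta)m_l}.
$$
Thus $w_j(P(1+Z))$ converges in this norm. It has constant term $\xi_j$ and satisfies the equation defining $\widehat w_j$, so it equals $\widehat w_j$.

Expand $U(T,w_1,\dots,w_s)$ into terms $T^{\alpha+\gamma}$, with $T^\gamma$ coming from $w_1^{i_1}\cdots w_s^{i_s}$. By construction, the terms with $m\cdot(\alpha+\gamma)<ED$ cancel. Since $m\cdot\alpha\ge0$, each remaining term has $m\cdot\alpha+(1-\delta)\,m\cdot\gamma\ge(1-\delta)ED$. Hence
\begin{equation}\label{small}
|a_\sigma|_v\le J_v\,|c|_v\,|\tau|_v^{(1-\delta)ED}\prod_j\rho_{j,v}^{d_j}\qquad(v\in S).
\end{equation}

Apply the product formula to $a_\sigma$, using \eqref{small} on $S$ and \eqref{all} elsewhere. Since $D_jH_j=O(Dh(\tau))$, we deduce from \eqref{siegel} and \eqref{hG} that
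$$
(1-\delta)ED\,h(\tau)\,\mu(S)\le Dh(\tau)\bigl(1+O(\theta)+O(\omega)\bigr)+o(D).
$$
The implied constants here do not depend on $\theta$. Choose $\theta$, and then $\Lambda$, so that the two $O$-terms total at most $\delta$. Letting $D\to\infty$ completes the proof.
\end{proof}

At a good place, each $w_j(P)_v$ is a root of $\Phi_j(P,W)$. By Lemmata \ref{sep} and \ref{upper}, $\Psi(P)_v$ is then one of $d'$ numbers, and each occurs on a set of good places of measure at most $(1+\varepsilon/2)/d'$. By \eqref{bad}, each therefore occurs on a set of measure at least
$$
1-O(\omega)-\frac{(d'-1)(1+\varepsilon/2)}{d'}\ge\frac1{d'}-\varepsilon,
$$
provided $\Lambda$ is large. This proves Theorem \ref{torus}.

\section{Proof of Theorem \ref{dec}}

Implied constants now depend on $k$ and $d$. It suffices to prove the following for every $0<\varepsilon<1/d$, when $h(\tau)/(1+h(F))$ is large in terms of $k$, $d$ and $\varepsilon$.
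\begin{itemize}
\item[$(**)$] For some $d'$ with $d_0\le d'\le d$, there are $d'$ distinct numbers $\eta$ with $\mu\{v:\psi(\tau)_v=\eta\}\ge1/d'-\varepsilon$.
\end{itemize}
Indeed, these numbers are roots of the nonzero polynomial $F_0(\tau,Y)$, so $d'=d_0$. The sets of places are disjoint, so each has measure at most $1/d_0+d\varepsilon$.

Suppose first that $\psi\in K[[t]]$ and that $\psi(0)$ is a simple root of $F(0,Y)$. We may assume that $t$ occurs in $F$, since otherwise $\psi$ is constant. Let $\Lambda(L)$ be the largest of the constants given by Theorem \ref{torus} for the data $(r,kL+d,\varepsilon)$ with $r\le k$. Apply Lemma \ref{scales} to the vector $n$ of positive exponents of $t$ in $F$, obtaining $n=Am$.

Replace each $t^{n_i}$ in $F$ by the monomial in $T$ given by row $i$ of $A$. This produces a polynomial $\F$ of degree at most $kL+d$, with
$$
\F(t^{m_1},\dots,t^{m_r},Y)=F(t,Y),\qquad\F(0,Y)=F(0,Y),\qquad h(\F)=h(F).
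$$
Let $\Psi\in K[[T]]$ be the root of $\F$ with constant term $\psi(0)$, and let $d'\le d$ be its degree. By uniqueness, $\Psi(t^{m_1},\dots,t^{m_r})=\psi(t)$. Thus $\Psi(P)_v=\eta$ implies $\psi(\tau)_v=\eta$.

The irreducible polynomial of $\Psi$ divides $\F$, so it remains nonzero after this substitution. Separating the exponents of $t$ into classes modulo $\Z$ gives a nonzero equation for $\psi$ over $\Qb(t)$ of degree at most $d'$. Hence $d_0\le d'$.

Since $n$ is integral and $A$ has rank $r$, Cramer's rule gives $M_1\ge1/(k!\,L_0^k)$. The hypothesis on $h(\tau)$ in Theorem \ref{torus} therefore holds once $C$ is large, and $(**)$ follows in this case.

We now reduce the general case to this one. We may assume that some coefficient of $F$ is $1$. Let $\psi=\psi_1,\dots,\psi_d$ be the Puiseux roots of $F$, and write $F^{(j)}=\partial_Y^jF$. For $1\le j<d$, put $e_j=\ord_tF^{(j)}(t,\psi)$ if this is finite. Otherwise let $e_j$ be an integer exceeding the orders of all nonzero $F^{(j)}(t,\psi_i)$. We claim that for each $i\ne1$ there is a $j$ with
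\begin{equation}\label{thom}
\ord_t\bigl(F^{(j)}(t,\psi_i)-F^{(j)}(t,\psi)\bigr)\le e_j .
\end{equation}
To see this, divide $F(t,\psi+(\psi_i-\psi)W)$ by a power of $t$ so that the least order of its coefficients is $0$, and then set $t=0$. The result is a nonzero polynomial in $W$ that vanishes at $0$ and $1$. Call its degree $j+1$. Its $j$th derivative takes different values at $0$ and $1$. Hence the left side of \eqref{thom} is finite and at most $\ord_tF^{(j)}(t,\psi)$, which proves the claim.

By \eqref{thom}, there is an integer $1\le c\le d^2$ such that
$$
V(t,Y)=\sum_{j=1}^{d-1}c^jt^{-e_j}F^{(j)}(t,Y)\qquad\text{and}\qquad z_i=V(t,\psi_i)
$$
satisfy $\ord_t(z_i-z_1)\le0$ for all $i\ne1$. Note that $z=z_1$ lies in $K[[t]]$. Multiply $\Res_Y(F,W-V)$ by a power of $t$ to obtain a polynomial $F^*(t,W)$ not divisible by $t$. Its roots are the $z_i$, so Gauss's lemma shows that $z(0)$ is a simple root of $F^*(0,W)$. However large the $e_j$ are, $F^*$ has $O(1)$ terms and height $O(1+h(F))$. By the first case, $(**)$ holds for $z$, with $\varepsilon/2$ in place of $\varepsilon$.

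It remains to return to $\psi$. The polynomial $\sum_i\psi_iF^*(t,W)/(W-z_i)$ is symmetric in the $\psi_i$, and takes the value $\psi\,\partial_WF^*(t,z)$ at $W=z$. Consequently
$$
Q(t)\,\psi=R(t,z),
$$
where $R\in K[t^{\pm1},W]$, and $Q$ is the product of $\Res_W(F^*,\partial_WF^*)$ and a bounded power of the leading coefficient of $F$ in $Y$. In particular, $\psi$ and $z$ have the same degree over $\Qb(t)$.

The polynomial $Q$ is nonzero, with $O(1)$ terms and height $O(1+h(F))$. The geometric series shows that $1/Q$ converges absolutely at $\tau$ outside a set of places of measure $O((1+h(F))/h(\tau))$, which is at most $\varepsilon/2$ for large $C$. Outside this set, $z(\tau)_v=\zeta$ implies $\psi(\tau)_v=\eta$, where $\eta=R(\tau,\zeta)/Q(\tau)$. Since then $\zeta=V(\tau,\eta)$, distinct values of $\zeta$ give distinct values of $\eta$. This proves $(**)$ for $\psi$, and with it Theorem \ref{dec}.

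\section{Proof of Theorems \ref{runge} and \ref{hit}}

We begin with two observations. First, a series in $K((t))$ is fixed by $\Gal(\Qb/K)$, so its minimal polynomial over $K(t)$ remains irreducible over $\Qb(t)$. Second, if $F$ is separable in $Y$, then $\Res_Y(F,\partial_YF)$ is nonzero, with $O(1)$ terms and height $O(1+h(F))$. By Lemma \ref{gap}, $F(x,Y)$ thus has $d$ distinct roots once $h(x)/(1+h(F))$ is large.

Theorem \ref{runge} follows from the case $K=\Q$ of the next result, in which the constant does not depend on $K$.

\begin{theorem}
Let $F\in K[X,Y]$ have at most $k$ terms and degree $d$ in $Y$. Suppose that $F$ is irreducible over $K(X)$ and has $u$ irreducible factors over $K((1/X))$. If $x,y\in K$ satisfy $F(x,y)=0$, and $|x|_v>1$ for fewer than $u$ places $v$ of $K$, then $h(x)\le C(k,d)\,(1+h(F))$.
\end{theorem}

\begin{proof}
Suppose that $h(x)/(1+h(F))$ is large. Put $e=d!$ and $X=t^{-e}$, and choose $\tau$ with $\tau^{-e}=x$. After multiplication by a power of $t$, $F$ becomes a polynomial in $t$ and $Y$ with the same height and number of terms. Its roots $\psi_1,\dots,\psi_d$ lie in $K'((t))$ for a finite Galois extension $K'/K$. We take $K'$ to contain $\tau$, the $e$th roots of unity and the roots of $F(x,Y)$.

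The group
$$
\Gal\bigl(K'((t))/K((1/X))\bigr)=\Gal\bigl(K'(t)/K(X)\bigr)
$$
has $u$ orbits on the $\psi_i$. It permutes transitively the irreducible factors of $F$ over $K'(t)$. Each such factor thus has a root in every orbit. Let $F_0$ be the factor that vanishes at $(\tau,y)$.

Apply Theorem \ref{dec} with $\varepsilon=1/(3d^3)$. All the $\psi_i$ converge absolutely at $\tau$ outside a set of measure at most $d^2\varepsilon<1/d-\varepsilon$. For each root $\psi_i$ of $F_0$, there is therefore a place $v'$ of $K'$ at which $|x|_{v'}>1$, all the series converge, and $\psi_i(\tau)_{v'}=y$. Choose such a root and place for each of the $u$ orbits. Two of these places lie above the same place $v$ of $K$.

The coefficients of the monic irreducible factors of $F$ over $K((1/X))$ then converge at $x$ in $K_v$, and two of these factors vanish at $y$. Thus $y$ is a multiple root of $F(x,Y)$, a contradiction.
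\end{proof}

To prove Theorem \ref{hit}, let $\psi\in\Q[[t]]$ be the root of $F(t,Y)$ that extends the simple rational root of $F(0,Y)$. It has degree $d$. Take $\tau=x$, so that the places above a prime $p$ have total measure $\ord_p(x)\log p/\log|x|$. Let $x_i$ be the product of $p^{\ord_p(x)}$ over the primes $p\mid x$ for which $\psi(x)_p$ exists and is a root of $g_i$. The $x_i$ are pairwise coprime, because $F(x,Y)$ has distinct roots. Moreover,
$$
\frac{\log x_i}{\log|x|}=\sum_{g_i(\eta)=0}\mu\{v:\psi(x)_v=\eta\}.
$$
The result follows from Theorem \ref{dec}, applied with $\varepsilon/d$.

\section{Proof of Corollaries \ref{digits} and \ref{rep}}

In Corollary \ref{digits}, suppose that $f$ is not a $q$th power. Since $q$ is prime, $Y^q-f(X)$ is irreducible over $\Q(X)$. In the first case it has a root in $\Q((1/X))$, and Theorem \ref{runge} gives a contradiction. In the second case Theorem \ref{hit} does. If a sum of at least two distinct powers of $p$ is a $q$th power, it remains so after division by its least term. The corresponding polynomial $f=1+X^a+\cdots$ is not a $q$th power, because the coefficient of $X^a$ is not divisible by $q$. This proves the last assertion.

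Next, consider a solution of \eqref{pair}. Choose $0\le a,b<q$, not both zero, with $a(r-1)+b(s-1)\equiv0\pmod q$. As in \cite{BL}, put
$$
f(X)=\left(\frac{X^r-1}{X-1}\right)^a\left(\frac{X^s-1}{X-1}\right)^b .
$$
Then $f$ is monic, its degree is divisible by $q$, and $f(x)$ is a $q$th power. The polynomial $f$ is not itself a $q$th power: a primitive $s$th root of unity has multiplicity $b$, and if $b=0$ then a primitive $r$th root of unity has multiplicity $a$. We may thus apply Theorem \ref{runge} to $(X-1)^{a+b}(Y^q-f(X))$. This polynomial has at most $q^2+2q$ terms and coefficients at most $4^q$, so $|x|$ is bounded in terms of $q$.

Finally, let $q$ be odd and consider a solution of \eqref{NL}. Apply Theorem \ref{hit} to $F=(X-1)Y^q-X^n+1$, with $\psi(0)=1$ and $g_1=Y-y$. It suffices to show that $x_1/\gcd(x,y-1)\in\{1,q\}$.

Let $p\ne q$ divide $x$. The coefficients of $\psi$ are $p$-integral, so $\psi(x)_p$ exists and is congruent to $1$ modulo $p^{\ord_p(x)}$. By Hensel's lemma, it equals $y$ exactly when $p\mid y-1$. Hence $\ord_p(x_1)=\ord_p\gcd(x,y-1)$.

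If $q\mid x$, then $y\equiv1\pmod q$ and
$$
\ord_q(x)=\ord_q(y^q-1)=1+\ord_q(y-1)\ge2 .
$$
The binomial series therefore converges at $x$ in $\Q_q$. Its sum is $y$, since $\Q_q$ contains no nontrivial $q$th root of unity. Thus $\ord_q(x_1)=1+\ord_q\gcd(x,y-1)$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{AMZ} F. Amoroso, D. Masser and U. Zannier, Bounded height in pencils of finitely generated subgroups, Duke Math. J. 166 (2017), 2599--2642.

\bibitem{BBM} M. A. Bennett, Y. Bugeaud and M. Mignotte, Perfect powers with few binary digits and related problems, II, Math. Proc. Cambridge Philos. Soc. 153 (2012), 525--540.

\bibitem{BL} M. A. Bennett and A. Levin, The Nagell-Ljunggren equation via Runge's method, Monatsh. Math. 177 (2015), 15--31.

\bibitem{Bo} E. Bombieri, On Weil's ``th\'eor\`eme de d\'ecomposition'', Amer. J. Math. 105 (1983), 295--308.

\bibitem{BG} E. Bombieri and W. Gubler, Heights in Diophantine Geometry, Cambridge University Press, 2006.

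\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, Heights of projective varieties and positive Green forms, J. Amer. Math. Soc. 7 (1994), 903--1027.

\bibitem{BuMi} Y. Bugeaud and M. Mignotte, L'\'equation de Nagell-Ljunggren $\frac{x^n-1}{x-1}=y^q$, Enseign. Math. 48 (2002), 147--168.

\bibitem{CZ} P. Corvaja and U. Zannier, Finiteness of odd perfect powers with four nonzero binary digits, Ann. Inst. Fourier 63 (2013), 715--731.

\bibitem{De} P. D\`ebes, $G$-fonctions et th\'eor\`eme d'irr\'eductibilit\'e de Hilbert, Acta Arith. 47 (1986), 371--402.

\bibitem{Ev} J.-H. Evertse, An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma, Acta Arith. 73 (1995), 215--248.

\bibitem{Fa} G. Faltings, Diophantine approximation on abelian varieties, Ann. of Math. 133 (1991), 549--576.

\bibitem{FMZ} C. Fuchs, V. Mantova and U. Zannier, On fewnomials, integral points, and a toric version of Bertini's theorem, J. Amer. Math. Soc. 31 (2018), 107--134.

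\bibitem{Le} A. Levin, Variations on a theme of Runge: effective determination of integral points on certain varieties, J. Th\'eor. Nombres Bordeaux 20 (2008), 385--417.

\bibitem{Lu} F. Luca, The Diophantine equation $x^2=p^a\pm p^b+1$, Acta Arith. 112 (2004), 87--101.

\bibitem{Pa} H. Pasten, A bound related to the $abc$ conjecture, arXiv:2612.02284.

\bibitem{Ru} C. Runge, \"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen, J. Reine Angew. Math. 100 (1887), 425--435.

\bibitem{Sch} W. M. Schmidt, Equations over Finite Fields: An Elementary Approach, Lecture Notes in Math. 536, Springer, 1976.

\bibitem{Sp} V. G. Sprind\v{z}uk, Arithmetic specializations in polynomials, J. Reine Angew. Math. 340 (1983), 26--52.

\bibitem{Wa} P. G. Walsh, A quantitative version of Runge's theorem on Diophantine equations, Acta Arith. 62 (1992), 157--172.

\bibitem{Za} U. Zannier, On composite lacunary polynomials and the proof of a conjecture of Schinzel, Invent. Math. 174 (2008), 127--138.

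\end{thebibliography}

\end{document}
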